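# The Pythagorean theorem for partitioned matrices: a short proof, and an extension to all partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourin and Lee proved that if a matrix $A$ is partitioned into row or column compatible blocks $A_k$, then $|A|^2=\sum_k U_k|A_k|^2U_k^*$ for some isometries $U_k$. We give a proof of a few lines. It uses only the spectral theorem and the fact that $X^*X$ and $XX^*$ have the same nonzero eigenvalues. By a separate argument we show that the compatibility hypothesis can be dropped, which answers a question of Bourin and Lee.

## 1. Introduction

Let $\mathbb M_{d,n}$ denote the complex $d\times n$ matrices, and let $\mathbb M_n=\mathbb M_{n,n}$. Write $|X|^2=X^*X$. A matrix $U$ is an *isometry* if $U^*U=I$.

A *partition* of $A\in\mathbb M_{d,n}$ is a decomposition of $\{1,\dots,d\}\times\{1,\dots,n\}$ into disjoint nonempty sets $I_k\times J_k$, $1\le k\le r$. The *block* $A_k$ is the submatrix with rows $I_k$ and columns $J_k$. It has $m_k\le n$ columns. The sets $I_k$ and $J_k$ need not be intervals.

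The partition is *row compatible* if any two of the $I_k$ are equal or disjoint. It is *column compatible* if the same holds for the $J_k$.

**Theorem 1** (Bourin–Lee [1, Theorem 2.1]). *Let $A\in\mathbb M_{d,n}$ be partitioned into row or column compatible blocks $A_1,\dots,A_r$. Then there are isometries $U_k\in\mathbb M_{n,m_k}$ such that*
$$
|A|^2=\sum_{k=1}^r U_k|A_k|^2U_k^*. \tag{1}
$$

### Previous work

The proof in [1] rests on the decomposition lemma [2, Lemma 3.4]. This says that a positive semidefinite block matrix can be written as
$$
\begin{bmatrix}B&X\\X^*&C\end{bmatrix}=U(B\oplus0)U^*+V(0\oplus C)V^*
$$
with $U,V$ unitary. The lemma is proved by splitting the positive square root of the block matrix. In [1] it is iterated to any number of diagonal blocks. It is then applied to block Gram matrices in two separate arguments, one for columns and one for rows.

The paper [1] is reproduced in [3, Chapter 8]. More recently, Zhang [4, Section 11] quotes Theorem 1, and proves the many-block lemma by polar decomposition and extension of partial isometries. I know of no earlier proof of Theorem 1 that avoids the lemma.

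Bourin and Lee also proved (1) for every partition into four blocks, by a case analysis [1, Corollary 4.1]. They left five blocks open and asked for which partitions (1) holds [1, Question 4.2]. For arbitrary partitions, the eigenvalue majorization implied by (1) follows from work of Gheorghiu and Griffiths on separable quantum operations [5]. I have not found the identity itself in the literature.

### What is new

1. **A simpler proof of Theorem 1** (Section 2). We restate the conclusion so that it is unchanged by taking adjoints. Only one case then remains, and it takes one line. The proof needs no decomposition lemma, block Gram matrix, matrix square root or induction.
2. **The identity (1) for every partition** (Theorem 2 in Section 3). This stronger result has a longer proof, on which Section 2 does not depend.

## 2. The short proof

For positive semidefinite matrices $S,T$, possibly of different sizes, write $S\sim T$ if they have the same nonzero eigenvalues, with multiplicities. Recall that $X^*X\sim XX^*$ for every matrix $X$. A change of orthonormal basis carries sums to sums:

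$$
\text{if } S\sim T=\sum_k T_k \text{ with all } T_k\ge0,\text{ then } S=\sum_k S_k \text{ with } S_k\sim T_k. \tag{$*$}
$$

Indeed, matching orthonormal eigenvectors gives $S=WTW^*$ with $W$ isometric on the range of $T$. That range contains the range of $T_k$, because $0\le T_k\le T$. So we may take $S_k=WT_kW^*$.

**Proof of Theorem 1.** Since $m_k\le n$, any $S_k\in\mathbb M_n$ with $S_k\sim A_k^*A_k$ equals $U_kA_k^*A_kU_k^*$ for an isometry $U_k$, again by matching eigenvectors. So it suffices to show that
$$
A^*A=\sum_k S_k\quad\text{for some } S_k\sim A_k^*A_k .
$$
By $(*)$ and $X^*X\sim XX^*$, this claim holds for $A$ with blocks $A_k$ if and only if it holds for $A^*$ with blocks $A_k^*$. We may therefore assume that the partition is row compatible.

Then $A$ is a stack of horizontal strips $R$, each consisting of blocks placed side by side. Hence
$$
A^*A=\sum_R R^*R,\qquad R^*R\sim RR^*=\sum_{A_k\subset R}A_kA_k^* .
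$$
By $(*)$, each $R^*R$ is a sum of matrices $S_k\sim A_kA_k^*\sim A_k^*A_k$, one for each block of $R$. ∎

**Remark.** The relation $X^*X\sim XX^*$ also underlies the lemma of [2]. The earlier route forms a block Gram matrix, factors it again through its square root, and applies the relation to pieces of that root. Applying the relation to the strips themselves removes these steps, and applying it to $A$ removes the second case. A similar exchange of the two sides of a matrix is used in entanglement theory by Lo and Popescu [6].

## 3. Arbitrary partitions

Some partitions have no strips. An example is the five-block pinwheel, the pattern left open in [1]:
$$
\begin{pmatrix}a_1&a_2&b_1\\ d_1&x&b_2\\ d_2&c_1&c_2\end{pmatrix}.
$$
The identity nevertheless holds.

**Theorem 2.** *For every partition of $A\in\mathbb M_{d,n}$ into blocks $A_1,\dots,A_r$, there are isometries $U_k\in\mathbb M_{n,m_k}$ satisfying* (1).

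We construct a function whose gradient is, up to unitary conjugation, the difference of the two sides of (1). The function is bounded below, so its gradient takes arbitrarily small values. This is the method of Kempf and Ness [7], with weighted principal minors as in Franks's work on operator scaling [8]. We prove what we need of it. The ingredient specific to partitions is the following bound.

**Lemma 3.** *Let $Z\in\mathbb M_n$ be positive definite, and let $Z_k$ be its principal submatrix on $J_k$. Then*
$$
\operatorname{tr}\bigl(|A|^2\log Z\bigr)\le\sum_{k=1}^r\operatorname{tr}\bigl(|A_k|^2\log Z_k\bigr)+(\log n)\operatorname{tr}|A|^2 .
$$

*Proof.* Fix a row index $i$. The sets $J_k$ with $i\in I_k$ partition $\{1,\dots,n\}$ into at most $n$ parts. Split a vector $x\in\mathbb C^n$ accordingly as $x=\sum x_k$. The triangle inequality for the norm $(x^*Zx)^{1/2}$ and the Cauchy–Schwarz inequality give $x^*Zx\le n\sum x_k^*Zx_k$. That is,
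$$
Z\le n\bigoplus_{k:\,i\in I_k}Z_k ,
$$
where $Z_k$ acts on the coordinates in $J_k$.

We use the standard fact that $0<S\le T$ implies $\log S\le\log T$ (see [9, Chapter V]). It gives
$$
\log Z\le(\log n)I+\bigoplus_{k:\,i\in I_k}\log Z_k .
$$
Multiply on the left by the $i$-th row of $A$ and on the right by its adjoint. Then sum over $i$. ∎

**Lemma 4.** *Let $H\in\mathbb M_m$ be Hermitian and let $m\le n$. There is a smooth real function $\varphi_H$, defined on the matrices $X\in\mathbb M_{n,m}$ of rank $m$, with the following properties.*

*(a) $\varphi_H(X)\ge\operatorname{tr}\bigl(H\log (X^*X)\bigr)$.*

*(b) For each $X$ there is an isometry $U\in\mathbb M_{n,m}$ such that, for all Hermitian $K\in\mathbb M_n$,*
$$
\frac{d}{dt}\Big|_{t=0}\varphi_H(e^{tK/2}X)=\operatorname{tr}(KUHU^*).
$$

*Proof.* If $H=VDV^*$ with $V$ unitary and the lemma holds for $D$, then $\varphi_H(X)=\varphi_D(XV)$ works for $H$. So assume that $H=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$ with $\lambda_1\ge\dots\ge\lambda_m$.

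Put $c_j=\lambda_j-\lambda_{j+1}\ge0$ for $j<m$, and $c_m=\lambda_m$. Then $H=\sum_j c_jP_j$, where $P_j$ is the projection onto the first $j$ coordinates. Let $X_j$ consist of the first $j$ columns of $X$, and define
$$
\varphi_H(X)=\sum_{j=1}^m c_j\log\det(X_j^*X_j).
$$

(a) The matrix $X_j^*X_j$ is the leading $j\times j$ corner of $Y=X^*X$. Let $w_1,\dots,w_j$ be an orthonormal eigenbasis of this corner, padded with zeros to lie in $\mathbb C^m$. By the spectral theorem for $Y$ and concavity of the scalar logarithm,
$$
\log\det(X_j^*X_j)=\sum_{l=1}^j\log(w_l^*Yw_l)\ge\sum_{l=1}^j w_l^*(\log Y)w_l=\operatorname{tr}(P_j\log Y).
$$
Equality holds for $j=m$, so the sign of $c_m$ does not matter. Multiply by $c_j$ and sum over $j$.

(b) Gram–Schmidt gives an isometry $U$ whose first $j$ columns span the range of $X_j$, for every $j$. The orthogonal projection onto this range is $X_j(X_j^*X_j)^{-1}X_j^*=UP_jU^*$. Therefore
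$$
\frac{d}{dt}\Big|_{t=0}\log\det(X_j^*e^{tK}X_j)=\operatorname{tr}\bigl((X_j^*X_j)^{-1}X_j^*KX_j\bigr)=\operatorname{tr}(KUP_jU^*).
$$
Multiply by $c_j$ and sum over $j$. ∎

**Proof of Theorem 2.** For $1\le k\le r$, let $H_k=|A_k|^2$, and let $E_k\in\mathbb M_{n,m_k}$ consist of the columns of the identity indexed by $J_k$. Put $H_0=-|A|^2$ and $E_0=I$. For invertible $g\in\mathbb M_n$, define
$$
f(g)=\sum_{k=0}^r\varphi_{H_k}(gE_k).
$$
By Lemma 4(a), and Lemma 3 with $Z=g^*g$, we have $f(g)\ge-(\log n)\operatorname{tr}|A|^2$.

Fix $\varepsilon>0$, write $G=gg^*$, and consider
$$
f_\varepsilon(g)=f(g)+\varepsilon\log\operatorname{tr}(G+G^{-1}).
$$
Since $f$ is bounded below, both $g$ and $g^{-1}$ are bounded on each sublevel set of $f_\varepsilon$. These sets are therefore compact, and $f_\varepsilon$ attains its minimum at some $g$.

Differentiate $f_\varepsilon(e^{tK/2}g)$ at $t=0$. By Lemma 4(b), there are isometries $U_0,\dots,U_r$ such that
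$$
\operatorname{tr}\left[K\left(\sum_{k=0}^rU_kH_kU_k^*+\varepsilon\,\frac{G-G^{-1}}{\operatorname{tr}(G+G^{-1})}\right)\right]=0
$$
for every Hermitian $K$. The matrix in parentheses is Hermitian, so it is zero. In the operator norm, $\|G-G^{-1}\|\le\operatorname{tr}(G+G^{-1})$. Hence
$$
\Bigl\|\sum_{k=0}^rU_kH_kU_k^*\Bigr\|\le\varepsilon .
$$

The tuples of isometries of these sizes form a compact set, and $\varepsilon$ is arbitrary. So some tuple satisfies $\sum_{k=0}^rU_kH_kU_k^*=0$, that is,
$$
U_0|A|^2U_0^*=\sum_{k=1}^rU_k|A_k|^2U_k^* .
$$
The isometry $U_0$ is square, hence unitary. The isometries $U_0^*U_k$ then satisfy (1). ∎

Let $\mu_j$ denote the $j$-th largest singular value, taken to be $0$ beyond the size of the matrix. Weyl's inequality states that $\mu_{i+j+1}(S+T)\le\mu_{i+1}(S)+\mu_{j+1}(T)$. Applying it to (1) extends [1, Corollary 2.2] to all partitions.

**Corollary 5.** *For every partition of $A$ and all integers $j_1,\dots,j_r\ge0$,*
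$$
\mu_{j_1+\dots+j_r+1}^2(A)\le\sum_{k=1}^r\mu_{j_k+1}^2(A_k).
$$

Theorem 2 and Corollary 5 answer the two parts of [1, Question 4.2].

## References

[1] J.-C. Bourin and E.-Y. Lee, *A Pythagorean theorem for partitioned matrices*, arXiv:2011.13261 (2020).

[2] J.-C. Bourin and E.-Y. Lee, *Unitary orbits of Hermitian operators with convex or concave functions*, Bull. Lond. Math. Soc. 44 (2012), 1085–1102.

[3] J.-C. Bourin, *A Journey into Matrix Analysis*, arXiv:2307.03064 (2023).

[4] T. Zhang, *An operator triangle inequality for the quadratic symmetric modulus*, arXiv:2602.01463 (2026).

[5] V. Gheorghiu and R. B. Griffiths, *Separable operations on pure states*, arXiv:0807.2360 (2008).

[6] H.-K. Lo and S. Popescu, *Concentrating entanglement by local actions: beyond mean values*, Phys. Rev. A 63 (2001), 022301.

[7] G. Kempf and L. Ness, *The length of vectors in representation spaces*, in: Algebraic Geometry, Lecture Notes in Math. 732, Springer, 1979, 233–243.

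[8] C. Franks, *Operator scaling with specified marginals*, arXiv:1801.01412 (2018).

[9] R. Bhatia, *Matrix Analysis*, Graduate Texts in Mathematics 169, Springer, 1997.
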